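\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}

\title[Grigorchuk's problem on symmetric subsets]{A solution to Grigorchuk's problem on symmetric subsets of the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a subset $A$ of a group \emph{symmetric} if $A=gA^{-1}g$ for some element $g$. Can the free group on two generators be colored with finitely many colors so that every monochromatic symmetric subset is finite? This question of Grigorchuk is recorded in a 2001 survey of Banakh and Protasov, and the only earlier result appears to be that two colors are not enough. We prove that four colors suffice and that three do not. We also prove that finitely many colors suffice for every hyperbolic group with no element of order two.
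\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

The Ramsey theory of symmetry asks how large a monochromatic symmetric set must occur in any coloring of a group or a geometric object. The subject grew out of questions asked by Protasov in 1995, and it is surveyed in \cite{Banakh2011,BanakhProtasov2001,BVV2000}. In a group $G$, the \emph{reflection} about $g\in G$ is the involutive map
\[
 s_g(x)=gx^{-1}g,
\]
and a set is \emph{symmetric} if some reflection preserves it. Let $\nu(G)$ be the least number of colors in a coloring of $G$ with no infinite monochromatic symmetric subset. Banakh and Protasov \cite{BanakhProtasov1999} computed $\nu(G)$ for every abelian group. In particular, they used the Borsuk--Ulam theorem to show that $\nu(\mathbb Z^n)=n+1$.

Grigorchuk proposed the study of $\nu(G)$ for non-commutative groups, and he asked specifically whether $\nu(F_2)$ is finite, where $F_2$ is the free group on two generators $a,b$ \cite[Problem 1.2]{BanakhProtasov2001}. We answer this question by determining the exact value:
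\[
 \nu(F_2)=4.
\]
The same value holds for every countable non-abelian free group (Theorem \ref{thmfree}). This is so even though the free group of rank $n$ maps onto $\mathbb Z^n$, which needs $n+1$ colors. We also show that $\nu(G)$ is finite for every hyperbolic group $G$ with no element of order two (Theorem \ref{thmhyp}).

For a coloring $\chi$ of $G$ with finitely many colors, the set
\begin{equation}\label{badset}
 \{x\in G:\chi(x)=\chi(s_g(x))\}
\end{equation}
is a finite union of monochromatic sets preserved by $s_g$, and it contains every such set. So $\chi$ has no infinite monochromatic symmetric subset if and only if \eqref{badset} is finite for every $g$. We call such a coloring \emph{asymmetric}. Restricting a coloring shows that $\nu(H)\le\nu(G)$ for every subgroup $H$ of $G$.

\begin{example}
Coloring the integers by sign is asymmetric, since $x$ and $2g-x$ have opposite signs when $|x|>2|g|$. A natural analogue in $F_2$ colors a reduced word of odd length by the exponent $\pm1$ of its middle letter. Inversion reverses this color, but other reflections move the middle of the word. For instance, the words
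\[
 x=(a^{-1}b)^n a\quad\text{and}\quad s_a(x)=(b^{-1}a)^n a
\]
have the same color for every $n\ge1$. Our construction replaces the exponent of one letter by signs that stay constant on longer and longer stretches of the word.
\end{example}

The closest earlier result is due to Gryshko and Khelif (see \cite[Theorem 8.15]{Banakh2011}). They proved that an infinite group with $\nu(G)\le2$ is countable and either locally finite or virtually cyclic, which gives $\nu(F_2)\ge3$. See also \cite{Gryshko2003} for $2$-colorings of arbitrary infinite groups. We know of no earlier finite upper bound for $\nu(F_2)$. Our results contrast with a theorem of Banakh, Dudko and Repov\v{s} \cite{BDR}: every finite Borel coloring of the hyperbolic plane has an unbounded monochromatic centrally symmetric subset.

\section{Main construction}

Throughout, \emph{almost all} means all but finitely many, and $[p,q]=pqp^{-1}q^{-1}$. For a group $G$ with a fixed finite generating set, we write $|x|$ for word length, and we use the two-sided metric
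\[
 \rho(x,y)=\min\{|u|+|v| : y=uxv\}.
\]
Inversion is an isometry of $\rho$, and
\begin{equation}\label{rhofacts}
 \big||x|-|y|\big|\le\rho(x,y),\qquad \rho\big(s_g(x),x^{-1}\big)\le2|g|.
\end{equation}

Both of our upper bounds rest on the following lemma. It adapts the usual coloring of $\mathbb Z^m$ by the cones over the facets of a simplex.

\begin{lemma}\label{lemsets}
Let $G$ be a finitely generated group with subsets $P_1,\ldots,P_m$ such that
\begin{enumerate}[label=(\alph*)]
\item almost all elements of $G$ lie in $\bigcup_k(P_k\cup P_k^{-1})$, and
\item for all $k$ and $r$, only finitely many $x\in P_k$ satisfy $\rho(x,P_k^{-1})\le r$.
\end{enumerate}
Then $\nu(G)\le m+1$.
\end{lemma}

\begin{proof}
We may assume that $G$ is infinite and that each $P_k$ is nonempty. Put
\[
 \Phi_k(x)=\rho(x,P_k^{-1})-\rho(x,P_k)\quad(1\le k\le m),\qquad \Phi_0=-(\Phi_1+\cdots+\Phi_m).
\]
Each of these $m+1$ functions is $2m$-Lipschitz and satisfies $\Phi_k(x^{-1})=-\Phi_k(x)$. By (a) and (b), the quantity $\|\Phi(x)\|=\max_k|\Phi_k(x)|$ exceeds any given bound for almost all $x$.

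Color $x$ by the least $k\in\{0,\ldots,m\}$ that maximizes $\Phi_k(x)$. The functions sum to zero, so this $k$ satisfies $\Phi_k(x)\ge\|\Phi(x)\|/m\ge0$. If $x$ and $y=s_g(x)$ both have color $k$, then \eqref{rhofacts} gives
\begin{equation}\label{samecolor}
 \frac{\|\Phi(x)\|}{m}\le\Phi_k(x)+\Phi_k(y)=\Phi_k(y)-\Phi_k(x^{-1})\le4m|g|.
\end{equation}
For fixed $g$, this holds for only finitely many $x$.
\end{proof}

Let $\Omega$ be the set of bi-infinite reduced words $\omega=(\omega_i)_{i\in\mathbb Z}$ in $a^{\pm1},b^{\pm1}$. A \emph{rule} of radius $n$ is a function $\sigma$ from the reduced words of length $2n+1$ to $\{\pm1\}$ such that $\sigma(w^{-1})=-\sigma(w)$. We write
\[
 \sigma(\omega,i)=\sigma(\omega_{i-n}\cdots\omega_{i+n}).
\]
Equivalently, a rule assigns signs to the positions of each $\omega\in\Omega$ in a local, shift-invariant way, and reversing $\omega$ while inverting its letters reverses all the signs.

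A \emph{jump} of $\sigma$ on $\omega$ is a number $t\in\mathbb Z+\frac12$ with $\sigma(\omega,t-\frac12)\ne\sigma(\omega,t+\frac12)$. A rule is \emph{$D$-sparse} if distinct jumps on the same $\omega$ are always at distance at least $D$. The first part of the next proof is a signed version of the greedy argument in Krieger's marker lemma \cite{Krieger1982}.

\begin{lemma}\label{lemrules}
There are rules $\sigma_1,\sigma_2,\ldots$ such that, for all $j\ge1$ and $\omega\in\Omega$, every jump of $\sigma_j$ on $\omega$ is at distance at least $2j+1$ from every jump of $\sigma_{j+1}$ on $\omega$.
\end{lemma}

\begin{proof}
We first construct a $D$-sparse rule for each integer $D\ge1$. Call $\omega_{i-D}\cdots\omega_{i+D}$ the \emph{window} at $i$. If $0\le i'-i\le D$, then the windows at $i$ and $i'$ are not inverse to each other. Otherwise we would have $\omega_{i+k}=\omega_{i'-k}^{-1}$ for $k=\lfloor(i'-i)/2\rfloor$. Then a letter would be its own inverse, or two adjacent letters would cancel.

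List the reduced words of length $2D+1$ as $w_1^{\pm1},\ldots,w_N^{\pm1}$, and mark positions of $\omega$ in $N$ rounds. In round $h$, each position with window $w_h^{\varepsilon}$ receives the mark $\varepsilon$, unless an earlier round placed the mark $-\varepsilon$ within distance $D$ of it. By the preceding paragraph, opposite marks are more than $D$ apart. Every position is either marked or blocked, so it is within distance $D$ of a mark.

Let $\tau(\omega,i)$ be the mark nearest to $i$. If there is a tie between opposite marks, let $\tau(\omega,i)$ be the exponent of the letter $\omega_i$. Each of the finitely many steps is local and respects inversion, so $\tau$ is a rule. There is no jump between consecutive equal marks. There is exactly one jump between consecutive opposite marks, and it is at distance at least $D/2$ from both. Hence $\tau$ is $D$-sparse.

Write $r_j=2j+1$. We now construct the rules $\sigma_j$ recursively, with $\sigma_j$ being $2r_j$-sparse. Let $\sigma_1$ be any $2r_1$-sparse rule, and fix a function $\varepsilon$ from reduced two-letter words to $\{\pm1\}$ with $\varepsilon(w^{-1})=-\varepsilon(w)$.

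Given $\sigma_j$, take a $D$-sparse rule $\tau$ with $D=2r_{j+1}+4r_j$. For each jump $t$ of $\sigma_j$ on $\omega$, consider the block $\{i\in\mathbb Z:|i-t|<r_j\}$. These blocks are disjoint. Outside them, put $\sigma_{j+1}=\tau$. On the block around $t$, let $\sigma_{j+1}$ be constant, with value
\[
 \begin{cases}
 \tau(\omega,t+\frac12)&\text{if $t$ is not a jump of $\tau$,}\\
 \varepsilon(\omega_{t-1/2}\,\omega_{t+1/2})&\text{if $t$ is a jump of $\tau$.}
 \end{cases}
\]
This definition is local and respects inversion, so $\sigma_{j+1}$ is a rule. It has no jump at distance less than $r_j$ from a jump of $\sigma_j$.

If $\tau$ is constant on a block, then $\sigma_{j+1}=\tau$ there. Otherwise the block contains exactly one jump of $\tau$, all other jumps of $\tau$ are more than $4r_j$ away from that one, and the modification moves that jump to an end of the block. So the jumps of $\sigma_{j+1}$ are the jumps of $\tau$, each moved by less than $2r_j$. Thus $\sigma_{j+1}$ is $2r_{j+1}$-sparse.
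\end{proof}

\begin{lemma}\label{lemupper}
The group $F_2$ has an asymmetric $4$-coloring.
\end{lemma}

\begin{proof}
Let $n_j$ be the radius of the rule $\sigma_j$ from Lemma \ref{lemrules}. Choose integers $L_0<L_1<\cdots$ such that
\begin{equation}\label{scales}
 L_{j-1}>2(n_j+j)\quad\text{and}\quad L_j\ge L_{j-1}+j\qquad(j\ge1).
\end{equation}
The \emph{center} of a reduced word $x=x_1\cdots x_\ell$ is $(\ell+1)/2$, and a position is \emph{$j$-central} if it is within distance $j$ of the center. If $\ell\ge L_{j-1}$, then $\sigma_j$ can be evaluated at every $j$-central position of $x$. Define the finite set
\[
 Q_j=\{x: L_{j-1}\le|x|<L_{j+1},\ \sigma_j=+1\text{ at all $j$-central positions of }x\}.
\]
The set $Q_j^{-1}$ has the same description with $-1$ in place of $+1$. We apply Lemma \ref{lemsets} to the three sets
\[
 P_k=\bigcup_{j\equiv k\ (\mathrm{mod}\ 3)}Q_j\qquad(k=1,2,3).
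\]

To check (a), let $L_j\le|x|<L_{j+1}$ with $j\ge1$, and extend $x$ to an element of $\Omega$. If $x\notin Q_j\cup Q_j^{-1}$, then $\sigma_j$ has a jump at distance less than $j$ from the center of $x$. If $x\notin Q_{j+1}\cup Q_{j+1}^{-1}$, then $\sigma_{j+1}$ has a jump at distance less than $j+1$ from the center. By Lemma \ref{lemrules}, these cannot both happen.

To check (b), let $x\in Q_j$ and $\rho(x,y)\le j$. Then $y$ is obtained from $x$ by at most $j$ insertions or deletions of a letter at an end, and each of these moves the center by $\frac12$. Take a position of $x$ within $\frac12$ of its center. By \eqref{scales}, all letters within distance $n_j$ of this position survive in $y$. The position is $j$-central in $y$, since $\frac12+\frac j2\le j$. Hence $y\notin Q_j^{-1}$, and so
\begin{equation}\label{Qsep}
 \rho(Q_j,Q_j^{-1})>j.
\end{equation}
If $y\in Q_{j'}^{-1}$ with $|j'-j|\ge3$, then $\big||x|-|y|\big|\ge j$ by \eqref{scales}. Therefore $\rho(x,P_k^{-1})\ge j$ for $x\in Q_j$ and $k\equiv j\pmod 3$. Each $Q_j$ is finite, so (b) follows.
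\end{proof}

We turn to the lower bound. It uses the winding number of a $3$-coloring along a walk, a classical tool in graph coloring (compare \cite{Youngs1996}). Suppose, for Lemmas \ref{lemalgebra} and \ref{lemlower}, that $\chi\colon F_2\to\mathbb Z/3\mathbb Z$ is asymmetric. Define $\eta_g(x)\in\{-1,0,1\}$ by
\[
 \eta_g(x)\equiv\chi(s_g(x))-\chi(x)\pmod3.
\]
For fixed $g$, we have $\eta_g(x)=\pm1$ for almost all $x$.

Consider pairs $(\pi,W)$, where $\pi$ is a permutation of $F_2$ and $W\colon F_2\to\mathbb Z$ is a function. We identify functions that agree at almost all points. These pairs form a group under
\[
 (\pi,W)(\pi',W')=(\pi\pi',\,W\circ\pi'+W').
\]
Let $E$ be the subgroup generated by the elements $S_g=(s_g,\eta_g)$, which satisfy $S_g^2=1$. We call these elements the \emph{generators}. For $e=(\pi,W)\in E$, write $ex=\pi(x)$ and $W_e=W$. If $e$ is a product of $n$ generators, then for almost all $x$,
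\begin{equation}\label{Wfacts}
 |W_e(x)|\le n,\quad W_e(x)\equiv n\ (\mathrm{mod}\ 2),\quad W_e(x)\equiv\chi(ex)-\chi(x)\ (\mathrm{mod}\ 3).
\end{equation}
In particular:
\begin{equation}\label{four}
 \text{if $n=4$, then $W_e(x)=0$ for almost all fixed points $x$ of $e$.}
\end{equation}

We have $S_hS_gx=hg^{-1}xg^{-1}h$, and therefore $S_pS_1S_{qp^{-1}}S_q\,x=[p,q]\,x$. So left multiplication by a commutator is the action of a product of four generators. The elements $A=[a,b]$ and $B=[a^2,b]$ do not commute, so they freely generate a subgroup $K$ of $F_2$. Define a homomorphism $\lambda\colon K\to E$ by sending $A$ and $B$ to these products of four generators, and put $\mu(u)=S_1\lambda(u)S_1$. Then $\mu$ is also a homomorphism, and
\[
 \lambda(u)x=ux,\qquad \mu(u)x=xu^{-1}.
\]

\begin{lemma}\label{lemalgebra}
For all $p,q\in K$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The elements $\lambda(p)$ and $\mu(q)$ commute in $E$.
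\item If $w=[p,q]$, then $\lambda(w)\mu(w)$ is a product of four generators.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct computation gives the standard identity $s_gs_hs_g=s_{s_g(h)}$. By \eqref{four}, it lifts to $S_gS_hS_g=S_{s_g(h)}$. Hence
\[
 eS_he^{-1}=S_{eh}\qquad(e\in E,\ h\in F_2).
\]
So every conjugate of a generator is a generator, and every element of $E$ that acts trivially on $F_2$ is central.

The commutator $z=[\lambda(p),\mu(q)]$ acts trivially, so it is central, and
\[
 [\lambda(p)^n,\mu(q)^n]=z^{n^2}\qquad(n\ge1).
\]
The left side is a product of at most $Cn$ generators, where $C$ does not depend on $n$. Since $z$ acts trivially, we have $W_{z^{n^2}}=n^2W_z$. Fix $n>C$. Then \eqref{Wfacts} gives $|W_z(x)|\le C/n<1$ for almost all $x$. Thus $z=1$, which proves (a).

The element $T=S_pS_1$ acts by $x\mapsto pxp$, so $T=z'\lambda(p)\mu(p^{-1})$ with $z'$ central. Using (a), we obtain
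\begin{align*}
 \big(\mu(pq)\,T\,\mu(pq)^{-1}\big)\big(\lambda(q)\,T^{-1}\lambda(q)^{-1}\big)
 &=\lambda(p)\,\mu(wp^{-1})\,\lambda(qp^{-1}q^{-1})\,\mu(p)\\
 &=\lambda(w)\mu(w).
\end{align*}
Each of the two factors on the left is a product of two generators. This proves (b).
\end{proof}

We now find a commutator whose winding number is not zero. We write it in Wicks' form \cite{Wicks1962}. The parity computation is modeled on the winding number of the boundary of a one-holed torus \cite{Chillingworth1972}.

\begin{lemma}\label{lemlower}
The group $F_2$ has no asymmetric $3$-coloring.
\end{lemma}

\begin{proof}
We keep the notation above. In this proof, words and lengths refer to the basis $A,B$ of $K$. Write $\iota=\eta_1$, so that $\iota(x^{-1})=-\iota(x)$. For $c\in\{A,B\}$, fix a function $\ell_c$ representing $W_{\lambda(c)}$.

Form a weighted multigraph with vertex set $K$. For each $x\in K$ and $c\in\{A,B\}$, include a \emph{left edge} from $x$ to $cx$ and a \emph{right edge} from $x^{-1}$ to $x^{-1}c^{-1}$. Give both edges the weight
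\[
 \ell_c(x)+\tfrac12\big(\iota(cx)-\iota(x)\big).
\]
Traversing an edge backwards negates its weight, and the weight of a path is the sum along its edges. Inversion exchanges left and right edges and preserves weights.

For almost all $x$, the definition of $\mu$ gives $W_{\mu(c)}(x^{-1})=-\iota(x)+\ell_c(x)+\iota(cx)$. Consequently, for any fixed product $e$ of the elements $\lambda(c)^{\pm1}$ and $\mu(c)^{\pm1}$, the corresponding path from $x$ to $ex$ has weight
\begin{equation}\label{pathweight}
 W_e(x)+\tfrac12\big(\iota(ex)-\iota(x)\big)\qquad\text{for almost all }x\in K.
\end{equation}
We can therefore fix $L\ge1$ such that the following hold whenever all the vertices involved have length at least $L$.
\begin{enumerate}[label=(\roman*)]
\item We have $\iota(x)=\pm1$.
\item An edge from $x$ to $y$ has weight congruent to $\frac12(\iota(y)-\iota(x))$ modulo $2$.
\item For letters $c,d$, the two paths from $x$ to $cxd$ that apply the left and right multiplications in the two possible orders have equal weight.
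\end{enumerate}
Here (ii) holds because $\ell_c$ is almost always even by \eqref{Wfacts}, and (iii) follows from Lemma \ref{lemalgebra}(a) and \eqref{pathweight}.

Let $y$ be a reduced word, and let $x$ be an occurrence of a subword of $y$ of length at least $L$. Let $V(x,y)$ be the weight of a path that extends this occurrence to $y$ one letter at a time. By (iii), the order of the extensions does not matter. So $V(x,y')=V(x,y)+V(y,y')$ for nested occurrences. Let $\pre y$ and $\suf y$ be the prefix and the suffix of $y$ of length $L$, and put
\[
 \psi(y)=V(\pre y,y)-V(\suf y,y).
\]
If $y$ occurs in a reduced word $y'$, then additivity gives
\begin{equation}\label{psiinside}
 \psi(y)=V(\pre y,y')-V(\suf y,y').
\end{equation}
For reduced words $y,y_1,y_2$ of length at least $L$, with $y_1y_2$ reduced as written, we have
\begin{align}
 \psi(y^{-1})&=-\psi(y),\label{psiodd}\\
 \psi(y)&\equiv\tfrac12\big(\iota(\suf y)-\iota(\pre y)\big)\pmod2,\label{psiparity}\\
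 \psi(y_1y_2)&=\psi(y_1)+\psi\big((\suf y_1)(\pre y_2)\big)+\psi(y_2).\label{psiadd}
\end{align}
Indeed, \eqref{psiodd} follows from the invariance of weights under inversion, \eqref{psiparity} follows from (ii), and \eqref{psiadd} follows from \eqref{psiinside} by telescoping.

Put $\alpha=A^L$, $\beta=A^{-L}$ and $\gamma=B^L$. The words $\alpha^{-1}\beta$, $\beta^{-1}\gamma$ and $\gamma^{-1}\alpha$ are reduced. By \eqref{psiparity} and (i), the integer
\[
 \delta=\psi(\alpha^{-1}\beta)+\psi(\beta^{-1}\gamma)+\psi(\gamma^{-1}\alpha)
\]
satisfies $\delta\equiv\iota(\alpha)+\iota(\beta)+\iota(\gamma)\equiv1\pmod 2$. In particular, $\delta\ne0$.

Now let $X=\alpha B\alpha^{-1}$, $Y=\beta B\beta^{-1}$, $Z=\gamma A\gamma^{-1}$, and
\[
 w=[XY^{-1},ZX^{-1}]=XY^{-1}ZX^{-1}YZ^{-1}.
\]
The word on the right is cyclically reduced and begins with $\alpha$. Expand $\psi(w\alpha)$ by \eqref{psiadd}. The contributions of the six factors of $w$ cancel in pairs by \eqref{psiodd}, and $\psi(\alpha)=0$. Each of the junctions $\alpha^{-1}\beta$, $\beta^{-1}\gamma$ and $\gamma^{-1}\alpha$ occurs twice. Hence $\psi(w\alpha)=2\delta$.

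The element $e=\mu(w)\lambda(w)$ fixes $w^N$ for every $N\ge1$. The corresponding closed path extends $w^N$ on the left to $y=w^{N+1}$, and then deletes the last copy of $w$. Let $x_1$ and $x_2$ be the occurrences of $w^N$ as a prefix and as a suffix of $y$, and let $\alpha_1$ and $\alpha_2$ be the occurrences of $\alpha$ with which they begin. We have $V(\alpha_1,x_1)=V(\alpha_2,x_2)$, so the closed path has weight
\[
 V(x_2,y)-V(x_1,y)=V(\alpha_2,y)-V(\alpha_1,y)=-\psi(w\alpha)=-2\delta,
\]
where we used \eqref{psiinside}. By \eqref{pathweight}, it follows that $W_e(w^N)=-2\delta\ne0$ for all large $N$. But $e$ is a product of four generators by Lemma \ref{lemalgebra}, so this contradicts \eqref{four}.
\end{proof}

Together, these lemmas answer Grigorchuk's question.

\begin{theorem}\label{thmfree}
Every countable non-abelian free group $F$ satisfies $\nu(F)=4$.
\end{theorem}

\begin{proof}
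Lemmas \ref{lemupper} and \ref{lemlower} give $\nu(F_2)=4$. Each of $F$ and $F_2$ embeds in the other, so $\nu(F)=\nu(F_2)$.
\end{proof}

\begin{example}
The lower bound needs infinitely many reflections. Fix $j$, and remove the upper bounds on $|x|$ from the definitions of $Q_j$ and $Q_{j+1}$. The proof of Lemma \ref{lemupper} shows that the two resulting sets and their inverses cover all words of length at least $L_j$, and that \eqref{Qsep} still holds for each of them. The construction in Lemma \ref{lemsets}, with $m=2$, then gives a $3$-coloring with $\|\Phi(x)\|>j$ for almost all $x$. By \eqref{samecolor}, the set \eqref{badset} is finite whenever $|g|\le j/16$. So three colors suffice for any prescribed finite set of centers in $F_2$. In contrast, a finite set of centers already forces $n+1$ colors in $\mathbb Z^n$ \cite[\S2]{BanakhProtasov2001}.
\end{example}

For hyperbolic groups, we replace Lemma \ref{lemrules} by the following theorem of Bartels \cite[Theorem 1.1]{Bartels2017}.

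\medskip
\noindent\textbf{Long thin covers.} \emph{Let a group $H$ act properly and isometrically on a countable discrete proper metric space $V$, and by homeomorphisms on a separable metrizable space $Z$. Let $\mathcal F$ be a family of subgroups of $H$, and let $X\subseteq V\times Z$ be closed and $H$-invariant. Assume the following.}
\begin{enumerate}[label=(\Alph*)]
\item \emph{The space $X$ is finite-dimensional.}
\item \emph{There are $D$ and $R$ such that, for all $z\in Z$ and $\alpha\ge R$, every $\alpha$-separated subset of $V_z=\{v:(v,z)\in X\}$ lying in a ball of radius $2\alpha$ has at most $D$ elements.}
\item \emph{The stabilizer of $z$ belongs to $\mathcal F$ whenever $(v,z)\in X$.}
\end{enumerate}
\emph{Then there is $M$ such that, for every $\alpha>0$, the space $X$ has an $H$-invariant open cover $\mathcal U$ with three properties. Each point lies in at most $M$ members. For each $U\in\mathcal U$, there is $F\in\mathcal F$ with $hU=U$ for $h\in F$ and $hU\cap U=\varnothing$ for $h\notin F$. For each $(v,z)\in X$, some member contains $(B_\alpha(v)\times\{z\})\cap X$, where $B_\alpha(v)$ is the closed ball.}
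\medskip

We apply this to a variant of Bartels' coarse flow space, with one extra symmetry that reverses geodesics. Standard facts about hyperbolic groups and their boundaries can be found in \cite{BridsonHaefliger1999,GhysHarpe1990}.

\begin{lemma}\label{lemcover}
Let $G$ be an infinite hyperbolic group with no element of order two. There is $M$ such that, for every $r\ge1$, there is a family $\mathcal Q$ of subsets of $G$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $Q\in\mathcal Q$, then $Q^{-1}\in\mathcal Q$ and $Q\cap Q^{-1}=\varnothing$.
\item Each element of $G$ lies in at most $M$ members of $\mathcal Q$.
\item For almost all $x$, some member of $\mathcal Q$ contains $\{y:\rho(x,y)\le r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=G$ with a left-invariant word metric $d$, and let $\overline G=G\cup\partial G$. Put
\begin{align*}
 Z&=\{(\xi,\zeta)\in\overline G^{\,2}:\xi\ne\zeta\},\\
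 X&=\{(v,\xi,\zeta)\in V\times Z: v\text{ lies on a geodesic from $\xi$ to $\zeta$}\}.
\end{align*}
Let $H=G\times\mathbb Z/2\mathbb Z$. The first factor acts by left translation. The second factor acts trivially on $V$ and exchanges $\xi$ with $\zeta$, and we denote this exchange by $*$. Let $\mathcal F$ be the family of subgroups of the first factor.

The Cayley graph is locally finite, so any sequence of geodesics through a fixed vertex has a convergent subsequence. Hence $X$ is closed. Condition (A) holds because $\overline G$ is compact, metrizable and finite-dimensional. Condition (B) holds because each $V_z$ lies within a uniformly bounded distance of a single geodesic.

For (C), we must show that no $g\in G$ exchanges two distinct points $\xi,\zeta$ of $\overline G$. If it did, then $g^2$ would fix both points. If $g$ has finite order, that order is odd, so $g$ is a power of $g^2$. If $g$ has infinite order, then $g$ and $g^2$ have the same two fixed points in $\overline G$. In either case $g$ fixes $\xi$, a contradiction. Let $M$ be the constant given by Bartels' theorem.

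A \emph{midpoint} of a finite geodesic means a vertex within $\frac12$ of its middle. Given $r$, hyperbolicity provides $\alpha$ such that, if the corresponding endpoints of two finite geodesics are within distance $r$, then their midpoints are within distance $\alpha$. Take the cover $\mathcal U$ for this $\alpha$, and consider the $G$-invariant sets $O=GU$ with $U\in\mathcal U$. This collection is closed under $*$, and each point of $X$ lies in at most $M$ of its members. The choice of $\mathcal F$ gives $O\cap O^*=\varnothing$.

A \emph{frame} of $x\ne1$ is a triple $(v,1,x)$, where $v$ is a midpoint of a geodesic from $1$ to $x$. Let $\mathcal Q$ consist of the sets
\[
 Q_O=\{x\ne1:\text{every frame of $x$ lies in $O$}\}.
\]
Applying $*$ and translating by $x^{-1}$ maps the frames of $x$ onto those of $x^{-1}$. So $Q_O^{-1}=Q_{O^*}$, and (a) and (b) follow.

Suppose that (c) fails for elements $x_n$ with $|x_n|\to\infty$, and choose frames $(v_n,1,x_n)$. Translate the corresponding geodesics by $v_n^{-1}$. Along a subsequence, they converge to a bi-infinite geodesic through $1$. Thus $v_n^{-1}\to\xi$ and $v_n^{-1}x_n\to\zeta$ for distinct $\xi,\zeta\in\partial G$ with $(1,\xi,\zeta)\in X$. Choose $U\in\mathcal U$ containing $(B_\alpha(1)\times\{(\xi,\zeta)\})\cap X$, and let $O=GU$.

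By assumption, for large $n$ there is $y_n=u_nx_nu_n'$, with $|u_n|+|u_n'|\le r$, that has a frame outside $O$. Translating this frame by $v_n^{-1}u_n^{-1}$ gives a point
\[
 (v_n',\ v_n^{-1}u_n^{-1},\ v_n^{-1}x_nu_n')\in X\setminus O,
\]
and $|v_n'|\le\alpha$ by the choice of $\alpha$. Along a further subsequence, $v_n'=v'$ is constant, and these points converge to $(v',\xi,\zeta)$. This limit lies in $X$ because $X$ is closed, so it lies in $U$. Since $U$ is open, the points eventually lie in $U\subseteq O$. This contradiction proves (c).
\end{proof}

\begin{theorem}\label{thmhyp}
If $G$ is a hyperbolic group with no element of order two, then $\nu(G)$ is finite. If $G$ is also non-elementary, then $\nu(G)\ge4$.
\end{theorem}

\begin{proof}
A non-elementary hyperbolic group contains $F_2$, so the lower bound follows from Theorem \ref{thmfree}. For the upper bound, we may assume that $G$ is infinite. Fix $j\ge1$, and take $\mathcal Q$ from Lemma \ref{lemcover} with $r=Mj$. For $Q\in\mathcal Q$, put
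\[
 f_Q(x)=\min\{r,\rho(x,G\setminus Q)\}.
\]
These functions are $1$-Lipschitz and satisfy $f_Q(x^{-1})=f_{Q^{-1}}(x)$. At most $M$ of them are nonzero at any point. Arrange their values at $x$ as $f^{(1)}(x)\ge f^{(2)}(x)\ge\cdots$, padding with zeros. For almost all $x$ we have $f^{(1)}(x)=Mj$, while always $f^{(M+1)}(x)=0$. So almost all $x$ lie in one of the sets
\[
 R_k=\{x: f^{(k)}(x)-f^{(k+1)}(x)\ge j\}\qquad(1\le k\le M).
\]
Each $R_k$ is closed under inversion.

For $x\in R_k$, let $\Sigma_k(x)$ be the set of the $k$ members $Q$ with the largest values $f_Q(x)$. Write $\Sigma^{-1}=\{Q^{-1}:Q\in\Sigma\}$. Then $\Sigma_k(x^{-1})=\Sigma_k(x)^{-1}$. This differs from $\Sigma_k(x)$ by Lemma \ref{lemcover}(a), because every member of $\Sigma_k(x)$ contains $x$. Select one set from each pair $\{\Sigma,\Sigma^{-1}\}$ that occurs, and let $P_{j,k}$ consist of those $x\in R_k$ for which $\Sigma_k(x)$ is selected. Then $R_k=P_{j,k}\cup P_{j,k}^{-1}$.

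If $x\in P_{j,k}$ and $y\in P_{j,k}^{-1}$, then $\Sigma_k(x)\ne\Sigma_k(y)$. Choose $Q\in\Sigma_k(x)\setminus\Sigma_k(y)$ and $Q'\in\Sigma_k(y)\setminus\Sigma_k(x)$. The $2$-Lipschitz function $f_Q-f_{Q'}$ is at least $j$ at $x$ and at most $-j$ at $y$. Hence $\rho(P_{j,k},P_{j,k}^{-1})\ge j$.

Now let $j$ vary. Choose $L_1<L_2<\cdots$, with $L_j\ge L_{j-1}+j$ for $j\ge 2$, such that $\bigcup_k(P_{j,k}\cup P_{j,k}^{-1})$ contains every $x$ with $|x|\ge L_j$. Consider the $2M$ sets
\[
 \bigcup_{j\equiv i\ (\mathrm{mod}\ 2)}\{x\in P_{j,k}:L_j\le|x|<L_{j+1}\}\qquad(i\in\{0,1\},\ 1\le k\le M).
\]
Together with their inverses, they cover almost all of $G$. An element of the $j$th piece of one of these sets is at distance at least $j$ from the inverse of that piece, by the preceding paragraph. It is at distance at least $j$ from the inverses of the other pieces, by \eqref{rhofacts}. Each piece is finite, so Lemma \ref{lemsets} gives $\nu(G)\le2M+1$.
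\end{proof}

\section{Conclusion}

Theorem \ref{thmfree} settles Grigorchuk's question about $F_2$, and it shows that $\nu(G)\ge4$ for every group containing a non-abelian free subgroup. The upper bound in Theorem \ref{thmhyp} depends on the group, and we do not determine the exact value there. Is $\nu(G)=4$ for the fundamental group of a closed hyperbolic surface? Is $\nu$ bounded on the class of torsion-free hyperbolic groups?

Some hypothesis on elements of order two is needed in Theorem \ref{thmhyp}. Every set of such elements is symmetric about the identity, so $\nu(G)$ is infinite whenever there are infinitely many of them. Is $\nu(G)$ finite for every hyperbolic group with only finitely many elements of order two?

Finally, our upper bound for free groups uses countability. What is $\nu(F)$ for a free group $F$ of uncountable rank?

\subsection*{AI disclosure}
This paper, including its proofs, was written by an AI model.

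\end{document}
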